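\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bD}{\mathbf D}
\newcommand{\hc}{\hat c}
\newcommand{\hch}{\widehat{\operatorname{ch}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\mult}{mult}
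\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exc}{Exc}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt}
\title[The sharp Kawamata--Miyaoka inequality]{The sharp Kawamata--Miyaoka inequality for canonical varieties with nef anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the best constant in the Kawamata--Miyaoka inequality for complex projective varieties with canonical singularities and nef anticanonical divisor. In dimension $n\ge2$, and for any Picard number, the class $36\hc_2-11c_1^2$ has nonnegative degree on every product of $n-2$ nef divisors. Products with $\PP(1,2,3)$ give equality in every dimension. In particular, $c_1^n\le\frac{36}{11}\hc_2\cdot c_1^{n-2}$ on every canonical weak Fano variety. We also obtain an asymptotically optimal constant for $\eps$-log canonical singularities. The inequalities come from sharp bounds for the first two Harder--Narasimhan slopes of the canonical extension of the tangent sheaf.
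\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a complex projective klt variety $X$ of dimension $n\ge2$ whose anticanonical divisor is nef. It is called \emph{weak Fano} if $-K_X$ is also big. Write $c_1(X)=-K_X$, and let $\hc_2(X)$ be the orbifold second Chern class. This is the usual class $c_2(X)$ when $X$ is smooth in codimension two. A \emph{Kawamata--Miyaoka inequality} is an estimate
\begin{equation}\label{eq:KM}
 c_1(X)^2\cdot D_1\cdots D_{n-2}\le b\,\hc_2(X)\cdot D_1\cdots D_{n-2}
\end{equation}
for nef divisors $D_i$, with a constant $b$ independent of $X$. The \emph{anticanonical case} is the one in which $X$ is weak Fano and every $D_i$ is $-K_X$. Our subject is the least possible value of $b$.

Building on work of Miyaoka \cite{Miyaoka}, Kawamata \cite{Kawamata} proved such an estimate for $\Q$-factorial terminal Fano threefolds of Picard number one and deduced their boundedness. Ou \cite{Ou} established the nonnegativity of $c_2$ for nef $-K_X$. In the anticanonical case, Iwai--Jiang--Liu \cite{IJL} obtained a constant depending on $n$ for terminal weak Fano varieties; it rests on boundedness and is not explicit.

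For $\Q$-factorial Fano varieties of Picard number one, Liu--Liu \cite{LL} found the constant $4$ when the singularities are canonical and of codimension at least three. Jiang--Liu--Liu \cite{JLL} found $2(1+\eps)/\eps$ when they are $\eps$-lc. The recent preprint of H.~Liu \cite{Liu} studies inequalities of the form \eqref{eq:KM} for nef $-K_X$. As far as we know, no constant smaller than $4$ has been obtained for canonical singularities in all dimensions, even in Picard number one. We show that the best constant is $36/11$.

\begin{theorem}\label{thm:main}
Let $X$ be a complex projective variety of dimension $n\ge2$ with canonical singularities and with $-K_X$ nef. For all nef $\Q$-Cartier divisors $D_1,\ldots,D_{n-2}$,
\begin{equation}\label{eq:main}
 c_1(X)^2\cdot D_1\cdots D_{n-2}\le\frac{36}{11}\,\hc_2(X)\cdot D_1\cdots D_{n-2}.
\end{equation}
For each $n\ge2$, the constant $36/11$ in \eqref{eq:main} is optimal. In particular, every canonical weak Fano variety satisfies
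\begin{equation}\label{eq:anticanonical}
 c_1(X)^n\le\frac{36}{11}\,\hc_2(X)\cdot c_1(X)^{n-2},
\end{equation}
and no smaller constant makes \eqref{eq:anticanonical} true for all $n\ge2$.
\end{theorem}

The two optimality statements have different scope. We do not determine the best constant in the special case \eqref{eq:anticanonical} for a fixed $n\ge3$. Proposition~\ref{prop:fano-example} places it between $3528/1091=3.233\ldots$ and $36/11=3.272\ldots$, and for $n\ge5$ the same interval applies to terminal varieties.

The theorem follows from a bound on instability. Let $\cE_X$ be the \emph{canonical extension}, the reflexive sheaf of rank $n+1$ which on the smooth locus is the extension
\[
 0\longrightarrow\cO_X\longrightarrow\cE_X\longrightarrow T_X\longrightarrow0
\]
with class $c_1(X)$. In what follows $0<\eps\le1$. A variety is $\eps$-lc if all its log discrepancies are at least $\eps$, so $1$-lc means canonical.

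\begin{theorem}\label{thm:slopes}
Let $X$ be a projective $\eps$-lc variety of dimension $n\ge2$ with $-K_X$ nef. Measure degrees against any product of $n-1$ ample divisors, and put $h=\deg(-K_X)$. Let $\mu_1\ge\cdots\ge\mu_{n+1}$ be the Harder--Narasimhan slopes of $\cE_X$, repeated according to rank.
\begin{enumerate}
\item We have $\mu_{n+1}\ge0$ and $\mu_1\le h/(1+\eps)$.
\item If $X$ is canonical, then $\mu_1+\mu_2\le5h/6$, unless the filtration has a term of rank two which contains $\cO_X$.
\end{enumerate}
For canonical varieties, the values $\mu_1=h/2$ and $\mu_1+\mu_2=5h/6$ occur with $h>0$ in every dimension.
\end{theorem}

We record two further consequences.

\begin{corollary}\label{cor:eps}
If $X$ is $\eps$-lc and $-K_X$ is nef, then \eqref{eq:KM} holds with $b=(1+\eps)^2/\eps$. For $\eps=2/m$ with $m\ge2$ an integer, this exceeds the best constant by a factor of at most $1+\eps/4$.
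\end{corollary}

\begin{corollary}\label{cor:fourfold}
Every Gorenstein canonical weak Fano fourfold satisfies
\[
 h^0(X,-K_X)\ge1+\frac{83}{432}(-K_X)^4.
\]
\end{corollary}

\subsection{The proof of the sharp inequality}
The Bogomolov--Gieseker inequality and the Hodge index theorem bound $c_1^2-2\hc_2$ by a sum of squares of slopes. For the tangent sheaf this loses too much. Its normalized anticanonical slopes on $\PP^1\times\PP^1$ are $(1/2,1/2)$, which give only $b=4$. The sheaf $\cE_X$ has the same Chern classes as $T_X$, and its subsheaves carry more information.

Let $\cW$ be a term of the Harder--Narasimhan filtration of $\cE_X$ with positive slopes. Its image in $T_X$ defines a foliation with rationally connected leaves. If $\cW$ does not contain $\cO_X$, it also defines a flat connection on $H=-K_X$ along the leaves. On a resolved leaf $G$, this connection is regular away from a reduced divisor $E_G$, made up of poles and exceptional divisors. The class of $H_G$ is therefore a combination of the components of $E_G$.

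The poles lower the degree of $\cW$, and the exceptional divisors have degree zero. Semipositivity of relative log canonical divisors then gives the implication
\begin{equation}\label{eq:intro-threshold}
 K_G+E_G+tH_G\text{ is pseudoeffective}
 \quad\Longrightarrow\quad \deg\cW\le th.
\end{equation}
Canonical singularities make $K_G+H_G$ pseudoeffective. On a curve, these two properties of $H_G$ allow $t=1/2$. On a surface we prove that they allow $t=5/6$, by two minimal model programs and a computation with one weighted blowup.

The sum of the squares of the normalized slopes is thus at most
\[
 \frac1{2^2}+\frac1{3^2}+\frac1{6^2}=\frac7{18},
\]
and $2/(1-7/18)=36/11$. In the exceptional case of Theorem~\ref{thm:slopes}(ii), the rank-two term has vanishing second Chern class, and this gives a better estimate.

\subsection{Related results and organization}
Smaller constants are known for narrower classes. For example, $b=3$ works for $\Q$-factorial terminal Fano threefolds of Picard number one \cite{LL2}. Tian \cite{Tian} studied the stability of the canonical extension on K\"ahler--Einstein manifolds. Its semistability gives the Miyaoka--Yau inequality, with $b=2(n+1)/n$; see \cite{GKP,DGP} for singular varieties and \cite{HI} for a version involving the delta invariant. We make no stability assumption.

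The passage from slopes to Chern numbers goes back to \cite{Miyaoka,Kawamata}. Bounding a destabilizing foliation through positivity on its family of leaves is the method of H\"oring \cite{Horing}, Campana--P\u aun \cite{CP}, Ou \cite{Ou}, and Liu--Liu \cite{LL}. What we add to it is the flat connection on the leaves and the resulting threshold on surfaces. The surface estimate is an analogue, for a nef divisor, of the bound $1/6$ for alpha invariants of canonical del Pezzo surfaces. Compare the toric bounds of Ambro \cite{Ambro}, the reduction to minimal rational surfaces in \cite{Jiang}, and the local threshold estimates in \cite{HJL}.

Section~\ref{sec:prelim} collects the facts on Chern classes and foliations that we use. Section~\ref{sec:surfaces} establishes the threshold on surfaces. Section~\ref{sec:slopes} derives the slope bounds, and Section~\ref{sec:chern} converts them into the Chern number inequalities. The examples in Section~\ref{sec:examples} prove the optimality statements.

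\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\C$ and follow \cite{KM} for singularities of pairs and the minimal model program. Divisors have rational coefficients, and $\equiv$ denotes numerical equivalence. On the Hirzebruch surface $\FF_e$, we write $f$ for a fibre and $\sigma$ for a section of square $-e$.

\subsection{Orbifold Chern classes and slopes}\label{sec:chern-prelim}
Let $X$ be a projective klt variety of dimension $n\ge2$. Fix ample divisors $A,D_1,\ldots,D_{n-2}$, and put
\[
 \bD=D_1\cdots D_{n-2},\qquad \deg\xi=\xi\cdot A\cdot\bD.
\]
Outside a subset of codimension at least three, $X$ has quotient singularities. A general complete intersection surface $S$ of large multiples of the $D_i$ is thus an orbifold. A reflexive sheaf $\cV$ on $X$ gives an orbifold vector bundle on $S$, by reflexive pullback to the local smooth covers. Its Chern numbers, divided by the chosen multiples, define $\hc_2(\cV)\cdot\bD$ and
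\[
 2\hch_2(\cV)\cdot\bD=\bigl(c_1(\cV)^2-2\hc_2(\cV)\bigr)\cdot\bD.
\]
These numbers extend to multilinear forms in the numerical classes of the $D_i$; see \cite[Section~3]{GKPT}. We put $\hc_2(X)=\hc_2(T_X)$. The surface $S$ is $\Q$-factorial, and the Hodge index theorem on it gives
\begin{equation}\label{eq:hodge}
 \xi^2\cdot\bD\le\frac{(\deg\xi)^2}{A^2\cdot\bD}
\end{equation}
for every Weil $\Q$-divisor $\xi$ on $X$.

To a graded piece of rank $r$ of the Harder--Narasimhan filtration of $\cV$, attach $r$ copies of its first Chern class divided by $r$. This produces classes $\xi_1,\ldots,\xi_{\rk\cV}$, whose degrees are the slopes $\mu_1\ge\cdots\ge\mu_{\rk\cV}$.

\begin{lemma}\label{lem:BG}
If $\cW$ is a term of the Harder--Narasimhan filtration of $\cV$, possibly zero, then
\[
 2\hch_2(\cV)\cdot\bD\le2\hch_2(\cW)\cdot\bD+\sum_{i>\rk\cW}\xi_i^2\cdot\bD.
\]
\end{lemma}
\begin{proof}
On the orbifold $S$, a torsion-free sheaf differs from its double dual by a sheaf of finite length. Passing to the double dual therefore does not decrease $\hch_2$. By additivity, it suffices to prove
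$2\hch_2(\mathcal Q)\cdot\bD\le c_1(\mathcal Q)^2\cdot\bD/r$
for a semistable reflexive sheaf $\mathcal Q$ of rank $r$. This is the orbifold Bogomolov--Gieseker inequality \cite[Lemma~6.5]{KMM}.
\end{proof}

\subsection{The canonical extension}
On $X_\reg$, let $\cE_X$ be the sheaf of differential operators of order at most one on the line bundle $\omega_X^{-1}$. This is its Atiyah algebra \cite{Atiyah}. The symbol map $s$ gives an exact sequence
\begin{equation}\label{eq:atiyah}
 0\longrightarrow\cO_X\longrightarrow\cE_X\xrightarrow{\ s\ }T_X\longrightarrow0
\end{equation}
on $X_\reg$. It preserves Lie brackets, and
\begin{equation}\label{eq:leibniz}
 [P,gQ]=g[P,Q]+s(P)(g)\,Q
\end{equation}
for operators $P,Q$ and a function $g$. We extend $\cE_X$ reflexively to $X$. Its reflexive pullback to a local smooth cover is the corresponding sheaf of that cover, so \eqref{eq:atiyah} is also an exact sequence of orbifold bundles. Hence
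\begin{equation}\label{eq:same-chern}
 c_1(\cE_X)=c_1(X),\qquad \hc_2(\cE_X)\cdot\bD=\hc_2(X)\cdot\bD.
\end{equation}

\subsection{Foliations and relative positivity}
A \emph{foliation} is a saturated subsheaf $\cF$ of the tangent sheaf which is closed under the Lie bracket. Its canonical class is $K_\cF=-c_1(\cF)$. We use two results of Campana--P\u aun. The first extends a theorem of Bogomolov--McQuillan \cite{BM}.

\begin{theorem}[{\cite[Theorem~1.1, Remark~3.3 and Theorem~3.4]{CP}}]\label{thm:CP}
Let $\cF\ne0$ be a foliation on a smooth projective variety $Y$.
\begin{enumerate}
\item Suppose that every nonzero torsion-free quotient of $\cF$ has positive degree on a fixed movable curve class. Then $\cF$ is induced by a dominant rational map with rationally connected general fibre.
\item Suppose that $\cF$ is induced by a dominant rational map. Let $\Delta$ be a boundary with SNC support such that $K_Y+\Delta$ is pseudoeffective, and let $\Delta^{\mathrm{hor}}$ be its part dominating the base. Then $K_\cF+\Delta^{\mathrm{hor}}$ is pseudoeffective.
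\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:relative}
Let $p:Y\to T$ be a surjective morphism of smooth projective varieties with connected fibres, inducing a foliation $\cF\ne0$. Let $E$ be a reduced SNC divisor and $N$ a nef divisor on $Y$. If $K_Y+E+N$ is pseudoeffective on the general fibre, then $K_\cF+E+N$ is pseudoeffective.
\end{lemma}
\begin{proof}
We may assume $\dim T>0$. Fix an ample divisor $L$ on $Y$ and a rational number $\eta>0$. By Bertini's theorem there is an effective $B\sim_\Q N+\eta L$ such that $E+B$ is a boundary with SNC support. The divisor $K_Y+E+B$ is big over $T$. For a general member $B_T$ of a sufficiently ample system on $T$, the divisor $\Delta=E+B+p^*B_T$ is again such a boundary, and $K_Y+\Delta$ is big. Since $\Delta^{\mathrm{hor}}\le E+B$, Theorem~\ref{thm:CP}(ii) shows that $K_\cF+E+N+\eta L$ is pseudoeffective. Now let $\eta$ tend to zero.
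\end{proof}

\section{A logarithmic threshold on rational surfaces}\label{sec:surfaces}

This section concerns surfaces only. Its goal is the following statement, which will be applied to two-dimensional leaves.

\begin{theorem}\label{thm:surface}
Let $G$ be a smooth projective rational surface, $E$ a reduced SNC divisor, and $H$ a nef divisor on $G$. Assume that $K_G+H$ is pseudoeffective and that the numerical class of $H$ lies in the real span of the components of $E$. Then $K_G+E+\frac56H$ is pseudoeffective.
\end{theorem}

\subsection{One weighted blowup}
\begin{lemma}\label{lem:weighted}
Let $x$ be a point of a smooth surface $G$, let $M,D$ be effective divisors without common components, and let $t,\theta$ be positive rational numbers. Suppose that $tM+\theta D$ has coefficients less than one and that $(G,tM+\theta D)$ is not klt at $x$. Then there are local coordinates $z_1,z_2$ and a number $0<\lambda\le1$ such that the monomial valuation with $v(z_1)=\lambda$ and $v(z_2)=1$ satisfies
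\begin{equation}\label{eq:weighted}
 1+\lambda\le t\,v(M)+\theta\,v(D),\qquad
 v(M)\,v(D)\le\lambda\,(M\cdot D)_x.
\end{equation}
Moreover, $v(B)\le\mult_xB$ for every effective divisor $B$. Of two smooth curves meeting transversely at $x$, at least one has value $\lambda$.
\end{lemma}
\begin{proof}
Let $c\le1$ be the log canonical threshold of $tM+\theta D$ at $x$. By the assumption on the coefficients, the minimal log discrepancy of $(G,c(tM+\theta D))$ at $x$ is zero. For an lc pair on a smooth surface, every divisor computing the minimal log discrepancy at a point is obtained by a weighted blowup \cite[Theorem~1]{Kawakita}. Let $P$ be such a divisor, with weights $w_1\le w_2$. Put $v=\ord_P/w_2$ and $\lambda=w_1/w_2$. The equality
\[
 w_1+w_2=c\,\ord_P(tM+\theta D)
\]
gives the first inequality.

On the weighted blowup we have $P^2=-1/(w_1w_2)$, and the strict transforms of $M$ and $D$ have nonnegative intersection over $x$. Thus $(M\cdot D)_x\ge\ord_P(M)\ord_P(D)/(w_1w_2)$, which is the second inequality. A monomial of degree $k$ has value at most $k$, so $v\le\mult_x$. Finally, the equation of one of two transverse curves contains the monomial $z_1$.
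\end{proof}

\subsection{Reduction to the plane or a Hirzebruch surface}
\begin{lemma}\label{lem:model}
Let $G$ be a smooth projective rational surface with $-K_G$ big, and let $H$ be nef and big. Let $\tau>0$ be the least real number for which $K_G+\tau H$ is pseudoeffective. Then $\tau$ is rational. There is a sequence $\varphi:G\to G'$ of contractions of $(-1)$-curves, each of degree at most one for the current pushforward of $\tau H$, such that $H'=\varphi_*H$ satisfies one of the following:
\begin{enumerate}
\item $G'=\PP^2$ and $K_{G'}+\tau H'\equiv0$;
\item $G'=\FF_e$ and $K_{G'}+\tau H'\equiv af$ with $a\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract such curves for as long as possible. Then $H'$ is nef and big, $-K_{G'}$ is big, and
\[
 K_G+\tau H-\varphi^*(K_{G'}+\tau H')
\]
is effective. By the minimality of $\tau$, the divisor $K_G+\tau H$ is not big. Hence $K_{G'}+\tau H'$ is pseudoeffective and not big. It has positive degree on each $(-1)$-curve.

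Write $-K_{G'}$ as the sum of an ample and an effective divisor. A $(-1)$-curve outside the effective part has degree at most one for the ample part. There are therefore finitely many $(-1)$-curves, and so finitely many $K_{G'}$-negative extremal rays. If $K_{G'}+\tau H'$ were positive on all these rays, the cone theorem would make $K_{G'}+(\tau-\eta)H'$ nef for small $\eta>0$. Then $K_{G'}+\tau H'$ would be big.

Thus $K_{G'}+\tau H'$ is nonpositive on some such ray. That ray is spanned by a line in $\PP^2$ or by a fibre of $\FF_e$. These curves are nef, so the degree is zero. This gives the two alternatives and the rationality of $\tau$.
\end{proof}

\subsection{The coefficient bound}
\begin{proposition}\label{prop:coeff}
Let $G$ be a smooth projective rational surface, and let $H$ be a semiample and big divisor with $K_G+H$ pseudoeffective. Suppose that
\[
 K_G+\Delta+tH\equiv0,\qquad \Delta\ge0,\qquad t>\tfrac56.
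\]
Then every coefficient of $\Delta$ is less than one.
\end{proposition}
\begin{proof}
The divisor $-K_G$ is big, so Lemma~\ref{lem:model} applies, with $\tau\le1$. Replacing $H$ by $\tau H$ and $t$ by $t/\tau$, we may assume $\tau=1$. Put $\theta=1-t$. Then $\Delta+(K_G+H)\equiv\theta H$, so $\theta\le0$ forces $\Delta=0$. We may therefore assume
\[
 0<\theta<\tfrac16,\qquad u:=t/\theta>5.
\]

Let $\varphi:G\to G'$ be the morphism of Lemma~\ref{lem:model}, and write $\varphi_*\Delta=\theta D$. If $G'=\PP^2$, then $H'$ and $D$ both have degree three. If $G'=\FF_e$, then
\begin{equation}\label{eq:classes}
 H'\equiv2\sigma+(e+2+a)f,\qquad D\equiv2\sigma+(e+2-ua)f.
\end{equation}
Nefness of $H'$ gives $e\le2+a$, and effectivity of $D$ gives $ua\le e+2\le4+a$. It follows that $a<1$ and $e\le2$. Also,
\begin{equation}\label{eq:HD}
 H'\cdot D=8+2a-2ua\le8.
\end{equation}
In both cases the coefficients of $D$ are at most four, so those of $\theta D$ are less than one.

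Suppose that a component of $\Delta$ has coefficient at least one. Then $\varphi$ contracts it to a point $x$. Let $M_G$ be a general member of $|kH|$ divided by $k$, for $k$ large and divisible, and put $M=\varphi_*M_G$. We may assume that $M_G$ contains no exceptional curve, that $M$ and $D$ have no common component, and that $M$ does not contain $\sigma$ when $G'=\FF_2$. Each contracted curve had $H$-degree at most one, so $\mult_xM\le1$. The two sides of
\[
 K_G+\Delta+tM_G=\varphi^*(K_{G'}+\theta D+tM)
\]
agree because their difference is exceptional and numerically trivial. Thus $(G',tM+\theta D)$ is not klt at $x$. Take $v$ and $\lambda$ from Lemma~\ref{lem:weighted}, and set
\[
 m=v(M)\le1,\qquad d=v(D).
\]

On $\PP^2$ we have $d\le\mult_xD\le3$. We claim that $d\le4$ on $\FF_e$. Let $f_x$ be the fibre through $x$; if $e=0$, take $\sigma$ through $x$ as well. Write $D=c\sigma+c'f_x+D_0$, where $D_0$ contains neither curve. Then $\mult_xD_0\le D_0\cdot f_x=2-c$, and the inequality $D_0\cdot\sigma\ge0$ reads
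\begin{equation}\label{eq:section}
 c'+e(2-c)\le e+2-ua.
\end{equation}
There are four cases.
\begin{enumerate}
\item If $e=0$, then $c'\le2$ and $d\le c+c'+(2-c)\le4$.
\item If $e\ge1$ and $x\notin\sigma$, then $d\le c'+(2-c)\le e+2\le4$.
\item If $e=2$ and $x\in\sigma$, then $m\le M\cdot\sigma=a$ and $d\le2+c'\le6-ua$. Hence $tm+\theta d\le6\theta<1$, contrary to \eqref{eq:weighted}. This case does not occur.
\item Suppose $e=1$ and $x\in\sigma$. One of $\sigma$ and $f_x$ has value $\lambda$. By \eqref{eq:section}, we obtain $d\le3+2\lambda$ or $d\le2+3\lambda$, respectively. The first bound holds in either event, since $\lambda\le1$. Now \eqref{eq:weighted} gives $1+\lambda\le t+\theta(3+2\lambda)$. Thus $\lambda\le2\theta/(1-2\theta)<1/2$, and $d<4$.
\end{enumerate}

Put $(d_0,I)=(3,9)$ on $\PP^2$ and $(d_0,I)=(4,8)$ on $\FF_e$. We have shown that $(m,d)$ lies in the rectangle $[0,1]\times[0,d_0]$ and that $(M\cdot D)_x\le I$. The two inequalities in \eqref{eq:weighted} give
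\[
 \Psi(m,d):=1+\frac{md}{I}-tm-\theta d\le0.
\]
The function $\Psi$ is affine in each variable, so its minimum on the rectangle is attained at a vertex. Its values at the vertices are
\[
 1,\qquad \theta,\qquad 1-d_0\theta,\qquad \frac{d_0}{I}-(d_0-1)\theta.
\]
The last value is $\frac13-2\theta$ or $\frac12-3\theta$. All four are positive because $0<\theta<1/6$. This is a contradiction.
\end{proof}

\subsection{The logarithmic minimal model program}
\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose that $K_G+E+\frac56H$ is not pseudoeffective. On a surface the pushforward of a nef divisor is nef. An extremal ray which is negative for this divisor, or for one of its pushforwards, is therefore negative for the log canonical divisor of the current dlt pair. Contracting such rays, we obtain a birational morphism $G\to Z$ to a $\Q$-factorial surface with a Mori fibre structure, on whose fibres $K_Z+E_Z+\frac56H_Z$ is negative. Subscripts denote pushforwards.

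Assume that the base is a curve, and let $F\subset G$ be a general fibre. Since $K_G\cdot F=-2$ and $K_G+H$ is pseudoeffective, we have $H\cdot F\ge2$. The class of $H$ is a combination of components of $E$, so $E\cdot F\ge1$. This gives $(K_G+E+\frac56H)\cdot F>0$, a contradiction.

Hence $\rho(Z)=1$ and $-K_Z$ is ample. As $K_Z+H_Z$ is pseudoeffective, $H_Z$ is ample too. Its class is a combination of components of $E_Z$, so $E_Z\ne0$. There is a rational number $t>5/6$ with
\[
 K_Z+E_Z+tH_Z\equiv0.
\]
Let $g:G_1\to Z$ be the minimal resolution, through which $G\to Z$ factors. Put $H_1=g^*H_Z$. The pushforward of $H$ to $G_1$ is nef, so it is at most $H_1$ by the negativity lemma. Therefore $K_{G_1}+H_1$ is pseudoeffective.

Write $K_{G_1}+\Delta=g^*(K_Z+E_Z)$. The divisor $\Delta$ is effective because $g$ is minimal, and it has a component of coefficient one. Since $K_{G_1}+\Delta+tH_1\equiv0$, this contradicts Proposition~\ref{prop:coeff}.
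\end{proof}

\section{Flat connections and the slope bounds}\label{sec:slopes}

In this section $X$ is as in Theorem~\ref{thm:slopes}. We put $H=-K_X$ and use the degree of Section~\ref{sec:chern-prelim}. By \eqref{eq:same-chern}, the slopes of $\cE_X$ satisfy $\sum_i\mu_i=h$.

\subsection{The leaves of a positive term}
\begin{proposition}\label{prop:leaves}
Let $\cW\ne0$ be a term of the Harder--Narasimhan filtration of $\cE_X$ whose slopes are all positive. There are a resolution $\pi:Y\to X$, a fibration $p:Y\to T$, and a reduced SNC divisor $E$ on $Y$ with the following properties. Here $G$ is a general fibre of $p$, $E_G=E|_G$, and $H_G=\pi^*H|_G$.
\begin{enumerate}
\item The variety $G$ is rationally connected, and $K_G+(1-\eps)E_G+H_G$ is pseudoeffective.
\item If $t\ge0$ is rational and $K_G+E_G+tH_G$ is pseudoeffective, then $\deg\cW\le th$.
\item If $\cO_X\not\subset\cW$, then $\dim G=\rk\cW$, and the class of $H_G$ lies in the real span of the components of $E_G$.
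\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:leibniz}, the bracket induces an $\cO_X$-linear map $\bigwedge^2\cW\to\cE_X/\cW$ on $X_\reg$. Modulo torsion, the slopes of the source are at least $2\mu_{\min}(\cW)$, and
\[
 2\mu_{\min}(\cW)>\mu_{\min}(\cW)>\mu_{\max}(\cE_X/\cW)
\]
whenever the target is nonzero. The map thus vanishes, and $\cW$ is closed under the bracket. Consequently the saturation $\cF$ of $s(\cW)$ in $T_X$ is a foliation. It is nonzero, since $\cO_X$ has degree zero. Every nonzero torsion-free quotient of $\cF$ receives a generically surjective map from $\cW$, and so has positive degree.

We next compare the degrees of $\cW$ and $\cF$. As $\cW$ is saturated, it either contains $\cO_X$ or meets it trivially. In the first case $\cW/\cO_X=\cF$ on $X_\reg$, and we put $Z=0$. In the second case $s:\cW\to\cF$ is an injection of reflexive sheaves of equal rank. We then let $Z$ be the reduced divisor along which its determinant vanishes; the map is an isomorphism on $X_\reg\setminus Z$. In both cases,
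\begin{equation}\label{eq:poles}
 \deg\cW\le-\deg(K_\cF+Z).
\end{equation}

On a resolution of $X$, the pullback of $A\cdot\bD$ is a movable class which vanishes on exceptional divisors. The induced foliation therefore satisfies the hypothesis of Theorem~\ref{thm:CP}(i). After further blowups we obtain $\pi:Y\to X$ and a morphism $p:Y\to T$ of smooth projective varieties which induces this foliation $\cF_Y$ and has rationally connected general fibre. We can arrange that
\[
 E=\pi_*^{-1}Z+\Exc(\pi)
\]
is a reduced SNC divisor. Since $X$ is $\eps$-lc, the divisor $K_Y-\pi^*K_X+(1-\eps)E$ is effective. Restricting it to $G$ proves (i).

Under the hypothesis of (ii), Lemma~\ref{lem:relative} shows that $K_{\cF_Y}+E+t\pi^*H$ is pseudoeffective. Intersecting with the pullback of $A\cdot\bD$ gives $\deg(K_\cF+Z)+th\ge0$. Together with \eqref{eq:poles}, this proves (ii).

For (iii), note that $\dim G=\rk\cF=\rk\cW$. The morphism $\pi$ identifies $Y\setminus E$ with an open subset of $X_\reg\setminus Z$. There the inverse of $s:\cW\to\cF$ lifts each vector field tangent to the fibres to a differential operator on $\omega_X^{-1}$. This lifting is $\cO_X$-linear and preserves brackets. It is therefore a flat connection along the fibres, and it restricts to a flat connection on $\omega_X^{-1}|_{G\setminus E_G}$. Thus $c_1(H_G)$ lies in the kernel of
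\[
 H^2(G,\R)\longrightarrow H^2(G\setminus E_G,\R).
\]
This kernel is spanned by the classes of the components of $E_G$.
\end{proof}

\subsection{The first two slopes}
\begin{proof}[Proof of the bounds in Theorem~\ref{thm:slopes}]
Suppose that some slope is positive, and let $\cW$ be the term which accounts for all the positive slopes. By Proposition~\ref{prop:leaves}(i), we may take $t=1$ in Proposition~\ref{prop:leaves}(ii). Hence the positive slopes sum to at most $h$. This also holds if there are none, since $h\ge0$. All the slopes together sum to $h$, so $\mu_{n+1}\ge0$.

If $\mu_1=\mu_2$, then $\mu_1\le h/2\le h/(1+\eps)$. Otherwise the first term has rank one and positive degree, and in particular it does not contain $\cO_X$. Apply Proposition~\ref{prop:leaves} to it. Then $G\simeq\PP^1$, and with $k=\deg E_G$ we have
\[
 \deg H_G\ge2-(1-\eps)k.
\]
If $k=0$, this contradicts part (iii) of the proposition. If $k=1$, it gives $\deg H_G\ge1+\eps$. For every $k\ge1$ and every rational $t\ge1/(1+\eps)$, the divisor $K_G+E_G+tH_G$ therefore has nonnegative degree. This proves $\mu_1\le h/(1+\eps)$.

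Now let $X$ be canonical, so that $\mu_1\le h/2$. If $\mu_2=\mu_3$, then
\[
 \mu_1+\mu_2\le\mu_1+\frac{h-\mu_1}2\le\frac34h.
\]
Otherwise the filtration has a term $\cW$ of rank two with positive slopes. Assume that it does not contain $\cO_X$. By Proposition~\ref{prop:leaves}(i) and (iii), with $\eps=1$, the triple $(G,E_G,H_G)$ satisfies the hypotheses of Theorem~\ref{thm:surface}. We may thus take $t=5/6$, and $\mu_1+\mu_2=\deg\cW\le5h/6$.
\end{proof}

\section{From slopes to Chern numbers}\label{sec:chern}

\subsection{Sums of squares}
\begin{lemma}\label{lem:squares}
Let $x_1\ge\cdots\ge x_r\ge0$ and $y_1\ge\cdots\ge y_r\ge0$. If $\sum_{i\le k}x_i\le\sum_{i\le k}y_i$ for every $k$, then $\sum_ix_i^2\le\sum_iy_i^2$.
\end{lemma}
\begin{proof}
Put $z_i=x_i+y_i$ and $z_{r+1}=0$. Summation by parts gives
\[
 \sum_i(y_i^2-x_i^2)=\sum_{k=1}^r(z_k-z_{k+1})\sum_{i\le k}(y_i-x_i)\ge0.\qedhere
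\]
\end{proof}

\begin{proposition}\label{prop:ch2}
In the setting of Section~\ref{sec:slopes},
\begin{equation}\label{eq:ch2}
 \bigl(c_1(X)^2-2\hc_2(X)\bigr)\cdot\bD\le\kappa\,\frac{h^2}{A^2\cdot\bD}
\end{equation}
holds with $\kappa=(1+\eps^2)/(1+\eps)^2$. If $X$ is canonical, it holds with $\kappa=7/18$.
\end{proposition}
\begin{proof}
The left side is $2\hch_2(\cE_X)\cdot\bD$, by \eqref{eq:same-chern}. Lemma~\ref{lem:BG} and \eqref{eq:hodge} bound it by $\sum_i\mu_i^2/(A^2\cdot\bD)$. By Theorem~\ref{thm:slopes}(i), Lemma~\ref{lem:squares} applies with $x_i=\mu_i$ and
\[
 y=\Bigl(\frac h{1+\eps},\frac{\eps h}{1+\eps},0,\ldots,0\Bigr).
\]
This proves the first assertion. If $X$ is canonical and $\mu_1+\mu_2\le5h/6$, we use $y=(h/2,h/3,h/6,0,\ldots,0)$ and obtain $\kappa=7/18$.

It remains to treat a canonical variety with $\mu_1+\mu_2>5h/6$. By Theorem~\ref{thm:slopes}(ii), there is a term $\cW$ of rank two containing $\cO_X$. On each local smooth cover, its quotient by the structure sheaf is a saturated subsheaf of rank one of the tangent bundle, and hence a line bundle. Thus $\hc_2(\cW)\cdot\bD=0$. Lemma~\ref{lem:BG}, applied to the sheaf $\cW$, now gives
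\[
 (\xi_1+\xi_2)^2\cdot\bD=2\hch_2(\cW)\cdot\bD\le(\xi_1^2+\xi_2^2)\cdot\bD.
\]
So $\xi_1\cdot\xi_2\cdot\bD\le0$, and therefore $2\hch_2(\cW)\cdot\bD\le(\xi_1-\xi_2)^2\cdot\bD$. Applying Lemma~\ref{lem:BG} to $\cW\subset\cE_X$ and using \eqref{eq:hodge}, we find
\[
 2\hch_2(\cE_X)\cdot\bD\le\frac{(\mu_1-\mu_2)^2+\sum_{i\ge3}\mu_i^2}{A^2\cdot\bD}.
\]
Here $h/3<\mu_2\le\mu_1\le h/2$, while the remaining slopes are nonnegative with sum less than $h/6$. The numerator is thus at most $h^2/18$.
\end{proof}

\subsection{Proof of the main inequalities}
\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main} and Corollary~\ref{cor:eps}]
Both sides are multilinear in the $D_i$, so by continuity we may take these divisors ample. Fix an ample divisor $L$, and put $A=H+\eta L$ for a rational $\eta>0$. Then
\[
 0\le h=H\cdot A\cdot\bD\le A^2\cdot\bD.
\]
The right side of \eqref{eq:ch2} is therefore at most $\kappa\,H\cdot A\cdot\bD$. Letting $\eta$ tend to zero yields
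\[
 (1-\kappa)\,c_1(X)^2\cdot\bD\le2\hc_2(X)\cdot\bD.
\]
The number $2/(1-\kappa)$ equals $36/11$ for $\kappa=7/18$. It equals $(1+\eps)^2/\eps$ for $\kappa=(1+\eps^2)/(1+\eps)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fourfold}]
A crepant terminalization \cite[Corollary~1.4.3]{BCHM} changes neither side, so we may assume that $X$ is smooth in codimension two. Riemann--Roch on a resolution then determines the coefficients of $k^4$, $k^3$ and $k^2$ in $\chi(X,kH)$. This polynomial takes the value one at zero, and by Serre duality it is invariant under $k\mapsto-1-k$. Hence
\[
 \chi(X,kH)=\frac{k^2(k+1)^2}{24}H^4+\frac{k(k+1)}{24}c_2(X)\cdot H^2+1.
\]
Kawamata--Viehweg vanishing and \eqref{eq:anticanonical} give
\[
 h^0(X,H)=1+\frac{H^4}6+\frac{c_2(X)\cdot H^2}{12}\ge1+\frac{83}{432}H^4.\qedhere
\]
\end{proof}

\section{Examples and optimal constants}\label{sec:examples}

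All our examples come from well-formed weighted projective spaces. For $X=\PP(a_0,\ldots,a_n)$, the Euler sequence identifies $\cE_X$ with $\bigoplus_i\cO_X(a_i)$. Its normalized slopes $\mu_i/h$ are thus the numbers $a_i/\sum_ja_j$. If $\ell$ denotes the class of $\cO_X(1)$, then
\begin{equation}\label{eq:wps}
 c_1(X)=\Bigl(\sum_ia_i\Bigr)\ell,\qquad
 \hc_2(X)=\Bigl(\sum_{i<j}a_ia_j\Bigr)\ell^2,\qquad
 \ell^n=\frac1{a_0\cdots a_n}.
\end{equation}
When every weight divides the sum of the weights, $X$ has Gorenstein quotient singularities and is therefore canonical.

\subsection{Equality in every dimension}
\begin{proposition}\label{prop:product}
Let $n\ge2$. On $X=S\times\PP^{n-2}$, let every $D_i$ be the pullback of a hyperplane of the second factor.
\begin{enumerate}
\item If $S=\PP(1,2,3)$, then $X$ is a canonical Fano variety, and both sides of \eqref{eq:main} equal $6$.
\item If $S=\PP(1,1,m)$ with $m\ge2$, then $X$ is an $\eps$-lc Fano variety for $\eps=2/m$, and
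\[
 \frac{c_1(X)^2\cdot\bD}{\hc_2(X)\cdot\bD}=\frac{(1+\eps)^2}{\eps\,(1+\eps/4)}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The class $\bD$ is represented by a copy of $S$ with trivial normal bundle. The two intersection numbers are thus $c_1(S)^2$ and $\hc_2(S)$. In (i), formula \eqref{eq:wps} gives $6$ and $11/6$. In (ii), the singular point of $S$ has minimal log discrepancy $2/m$, and the ratio is $(m+2)^2/(2m+1)$. Substituting $m=2/\eps$ gives the displayed value.
\end{proof}

\subsection{The anticanonical polarization}
\begin{proposition}\label{prop:fano-example}
Let $n\ge3$ and $k=n-2$, and let
\[
 X_k=\PP(\underbrace{1,\ldots,1}_{k},6k,14k,21k).
\]
Then $X_k$ is a canonical Fano variety of dimension $n$ with $\mu_1=h/2$ and $\mu_2=h/3$, and
\[
 \frac{c_1(X_k)^n}{\hc_2(X_k)\cdot c_1(X_k)^{n-2}}=\frac{3528k}{1091k-1}>\frac{3528}{1091}.
\]
For $n\ge5$, the same ratio is attained by a terminal weak Fano variety.
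\end{proposition}
\begin{proof}
The space is well formed, and each weight divides their sum $42k$. The squares of the weights add up to $673k^2+k$. Thus $\sum_{i<j}a_ia_j=(1091k^2-k)/2$, and \eqref{eq:wps} gives the ratio.

The singular locus lies in the common zero set of the first $k$ coordinates. For $k\ge3$, a general complete intersection surface misses it. A crepant terminalization is an isomorphism over the smooth locus, so it preserves both intersection numbers.
\end{proof}

\begin{remark}
The fourfold $X_2=\PP(1,1,12,28,42)$ has anticanonical degree $3528$. Corollary~\ref{cor:fourfold} predicts at least $679$ anticanonical sections. There are exactly $680$ monomials of degree $84$.
\end{remark}

Proposition~\ref{prop:product} gives the optimality assertions in Theorem~\ref{thm:main} and Corollary~\ref{cor:eps}; for \eqref{eq:anticanonical}, take $n=2$. The surface $\PP(1,2,3)$ and the varieties $X_k$ give the last assertion of Theorem~\ref{thm:slopes}.

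\end{document}
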